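\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of existence and uniqueness of traveling waves\\ for a two-phase Stefan problem with radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demattè and Velázquez proved that a two-phase Stefan problem with a radiating solid and a transparent liquid has traveling waves in which the solid grows. They showed that these waves converge at infinity, and that they are unique if the melting temperature is small. We give a short, elementary and self-contained proof of this theorem. The profile in the solid is obtained by iterating an explicit integral operator. Its convergence follows from the conservation of energy, because the radiative flux is a convolution with an odd kernel. Uniqueness follows by integrating over the set where one profile exceeds another, and it holds for every melting temperature. In a separate section we determine the exact range of speeds.
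\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the free boundary problem introduced by Demattè and Velázquez in \cite{DV1}. A plane $\{x_1=s(t)\}\subset\R^3$ separates a liquid, which lies to its left and is warmer than the melting temperature $T_M$, from a solid, which is colder than $T_M$. Both phases conduct heat. The solid also emits and absorbs radiation, with a constant absorption coefficient $\alpha>0$, and no radiation enters it from outside. The temperature $T(t,x_1)$ and the intensity $I_\nu(t,x,n)$ of radiation of frequency $\nu$ and direction $n\in\Ss^2$ satisfy
\begin{equation}\label{model}
\begin{cases}
C_L\partial_tT=K_L\partial_{x_1}^2T & x_1<s(t),\\
C_S\partial_tT=K_S\partial_{x_1}^2T-\Div\int_0^\infty\int_{\Ss^2}nI_\nu\,dn\,d\nu & x_1>s(t),\\
n\cdot\nabla_xI_\nu=\alpha\left(B_\nu(T)-I_\nu\right) & x_1>s(t),\\
I_\nu=0 & x_1=s(t),\ n_1>0,\\
T=T_M & x_1=s(t),\\
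L\dot s(t)=K_S\partial_{x_1}T(t,s(t)^+)-K_L\partial_{x_1}T(t,s(t)^-).
\end{cases}
\end{equation}
The heat capacities $C_L,C_S$, the conductivities $K_L,K_S$ and the latent heat $L$ are positive constants. The Planck distribution $B_\nu$ satisfies $\int_0^\infty B_\nu(T)\,d\nu=\sigma T^4$ for a constant $\sigma>0$.

As in \cite{DV1}, the intensity can be eliminated. The bounded solution of the transport equation is
\[
I_\nu(t,x,n)=\int_0^\infty\alpha e^{-\alpha\tau}B_\nu\big(T(t,x_1-\tau n_1)\big)\one_{\{x_1-\tau n_1>s(t)\}}\,d\tau .
\]
The divergence in \eqref{model} equals $\alpha\iint(B_\nu(T)-I_\nu)\,dn\,d\nu$, which is therefore
\[
4\pi\sigma\alpha\Big(T^4(t,x_1)-\int_{s(t)}^\infty E(x_1-\eta)T^4(t,\eta)\,d\eta\Big),
\qquad\text{where}\quad E(z)=\frac\alpha2\int_1^\infty e^{-\alpha|z|r}\,\frac{dr}{r}.
\]
We choose the units of time and temperature so that the coefficients in the solid are equal to one. Suppose that $s(t)=-ct$ and that the temperature is a function of $y=x_1+ct$, denoted by $T_1$ in the liquid and by $T_2$ in the solid. Then \eqref{model} becomes
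\begin{equation}\label{wave}
\begin{cases}
\kappa T_1''-cT_1'=0 & y<0,\\
T_2''-cT_2'=T_2^4-\int_0^\infty E(y-\eta)T_2^4(\eta)\,d\eta & y>0,\\
T_1(0)=T_2(0)=T_M,\\
Lc=KT_1'(0)-T_2'(0),
\end{cases}
\end{equation}
with positive constants $\kappa$, $K$ and rescaled $L$, $T_M$. Solutions are understood to be $C^2$ up to $y=0$ from each side. A \emph{traveling wave} is a bounded solution of \eqref{wave} that respects the phases, that is, $T_1\geq T_M$ and $0\leq T_2\leq T_M$.

\subsection{Summary of previous results}
The Cauchy problem for \eqref{model} is treated in \cite{DV1}, and the traveling waves were constructed in \cite{DV2}. We know of no proof of their existence other than the one given there. It obtains the profile in the solid as the increasing limit of minimizers of a sequence of constrained variational problems. For small $T_M$, oscillation estimates give a positive limit at infinity, and a contraction argument gives uniqueness among exponentially converging profiles. For general $T_M$, a lower bound is deduced from the small case. The limit is then obtained from a Liouville theorem for limits of translates and a stability theorem, which require four families of barriers. Uniqueness for general $T_M$ is left open \cite[Problem 4.1]{DV2}.

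For $c=0$ the equation in the solid is a stationary problem of conductive and radiative heat transfer. Kelley \cite{Kelley} solved it in a bounded slab. On the half-line, Ghattassi, Huo and Masmoudi \cite{GHM} proved existence by monotone iteration, convergence by weighted energy estimates in the spirit of \cite{BSS}, and uniqueness under a spectral or smallness assumption.

The tools that we use are classical. Monotone iteration after adding a linear term is the method of sub- and supersolutions \cite{Amann,Sattinger}; it is also invoked in \cite[Section 4]{DV2} for $c=0$. The first integral \eqref{first} and the function $W$ below are the analogues of the flux integral and the $K$-integral of radiative transfer \cite{Chandrasekhar}. Cancellations due to the symmetry of a convolution kernel are familiar in the theory of nonlocal fronts, see for instance \cite{BFRW}. Integration over the set where a difference is positive is the $L^1$ method of Kato \cite{Kato} and of Brezis and Strauss \cite{BrezisStrauss}. It has been applied to radiation in \cite{Mercier,GolsePironneau,Serre}, among others. Our contribution is to combine these tools for \eqref{wave}. The main observation is that, for $c>0$, testing the first integral bounds the $L^2$ distance of the profile from an explicit constant.

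\subsection{Main results, plan of the paper and notation}
The following statement contains the main theorem of \cite{DV2}, in both of its formulations (Theorems 1.1 and 2.1 there), and removes the smallness assumption on $T_M$ from the uniqueness part.

\begin{theorem}\label{thm.main}
Let $T_M,\alpha,\kappa,K,L>0$ be arbitrary.
\begin{enumerate}[(i)]
\item There is no traveling wave with $c<0$.
\item There is $c_{\max}>0$ such that for every $c\in(0,c_{\max}]$ there is a traveling wave with $T_1(y)>T_M$ for $y<0$ and $0<T_2(y)<T_M$ for $y>0$.
\item For every traveling wave with $c>0$, the limits $T_1(-\infty)$ and $T_2(+\infty)$ exist, and $T_2(+\infty)>0$.
\item For every $c>0$ there is at most one traveling wave.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are proved in Section \ref{sec.existence}, with an explicit $c_{\max}$, and parts (iii) and (iv) in Section \ref{sec.limit}. No result from the cited papers is used. Section \ref{sec.speeds} is not needed for Theorem \ref{thm.main}. It proves the following complement, which identifies the largest speed and answers \cite[Problem 4.3]{DV2} for all finite values of $T_1(-\infty)$.

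\begin{theorem}\label{thm.sharp}
There is $c_*>0$ such that a traveling wave with $c>0$ exists if and only if $c\leq c_*$. It satisfies $T_1(y)>T_M$ for $y<0$ if $c<c_*$, and $T_1\equiv T_M$ if $c=c_*$. The profile $T_2$ is non-increasing, and $c\mapsto T_1(-\infty)$ is a decreasing bijection from $(0,c_*]$ onto $[T_M,\infty)$.
\end{theorem}

The kernel $E$ is even and positive, has integral one and has a finite second moment. Nothing else about it is used in Sections \ref{sec.existence} and \ref{sec.limit}. We define three integrable functions on $\R$ by
\[
H(z)=\int_{|z|}^\infty E(r)\,dr,\qquad Q(z)=\sgn(z)H(z),\qquad G(z)=\int_{|z|}^\infty H(r)\,dr .
\]
The function $Q$ is odd, and $Q'=\delta_0-E$ and $G'=-Q$ in the sense of distributions. In convolutions, functions on $[0,\infty)$ are extended by zero. Hence, for $u$ bounded and continuous on $[0,\infty)$,
\begin{equation}\label{kernels}
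(Q*u)'=u-E*u,\qquad (G*u)'=-Q*u\qquad\text{on }(0,\infty).
\end{equation}
Since $\int_\R Q=0$, dominated convergence gives $(Q*u)(y)\to0$ as $y\to\infty$ whenever $u$ has a limit at infinity. Physically, $Q*T_2^4$ is the radiative heat flux. We write $u^+=\max\{u,0\}$.

\section{Existence of traveling wave solutions}\label{sec.existence}
For $c\neq0$ the solutions in the liquid are
\begin{equation}\label{liquid}
T_1(y)=T_M+\frac{\kappa A}{c}\left(1-e^{cy/\kappa}\right),\qquad A=-T_1'(0).
\end{equation}
The Stefan condition, which is the last line of \eqref{wave}, reads
\begin{equation}\label{stefan}
KA=-T_2'(0)-Lc .
\end{equation}
So $T_1$ is determined by $T_2$, and the problem reduces to finding a bounded function $f=T_2\geq0$ such that
\begin{equation}\label{solid}
f''-cf'=f^4-E*f^4\quad\text{on }(0,\infty),\qquad f(0)=T_M .
\end{equation}

\subsection{Construction of the profile for $y>0$}
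Put $\Lambda=4T_M^3$, and let $p,q$ be the positive numbers with $p-q=c$ and $pq=\Lambda$.

\begin{prop}\label{prop.existence}
For every $c\in\R$ problem \eqref{solid} has a solution with $0<f<T_M$ on $(0,\infty)$ and
\begin{equation}\label{slope}
-f'(0)\geq T_M^4\int_0^\infty e^{-p\eta}H(\eta)\,d\eta .
\end{equation}
\end{prop}

\begin{proof}
The equation can be written as $(p-\partial_y)(q+\partial_y)f=h[f]$, where $h[f]=\Lambda f-f^4+E*f^4$. For measurable $f:[0,\infty)\to[0,T_M]$ we therefore set
\[
\Phi[f](y)=T_Me^{-qy}+\int_0^ye^{-q(y-\xi)}\int_\xi^\infty e^{-p(\eta-\xi)}h[f](\eta)\,d\eta\,d\xi .
\]
A fixed point of $\Phi$ is continuous, hence $C^2$, and solves \eqref{solid}. The map $\Phi$ preserves order, because $\Lambda t-t^4$ is increasing on $[0,T_M]$ and $E>0$. Moreover $h[0]=0$ and $h[T_M]=\Lambda T_M-T_M^4H$, so that
\[
\Phi[0](y)=T_Me^{-qy},\qquad
\Phi[T_M](y)=T_M-T_M^4\int_0^ye^{-q(y-\xi)}\int_\xi^\infty e^{-p(\eta-\xi)}H(\eta)\,d\eta\,d\xi .
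\]
Thus the iterates $\Phi^n[0]$ increase and stay in $[0,T_M]$. By dominated convergence their limit $f$ is a fixed point, and $\Phi[0]\leq f\leq\Phi[T_M]$. This gives $0<f<T_M$ on $(0,\infty)$. Since $f$ and $\Phi[T_M]$ agree at $y=0$, it also gives $f'(0)\leq\Phi[T_M]'(0)$, which is \eqref{slope}.
\end{proof}

\subsection{The Stefan condition}
\begin{proof}[Proof of Theorem \ref{thm.main} (i) and (ii)]
If $c<0$, the function \eqref{liquid} is bounded on $(-\infty,0]$ only for $A=0$. Then \eqref{stefan} gives $T_2'(0)=-Lc>0$, which is incompatible with $T_2\leq T_M$. This proves (i).

Let $c_{\max}$ be the positive root of
\[
Lc=T_M^4\int_0^\infty e^{-(c+\sqrt\Lambda)\eta}H(\eta)\,d\eta .
\]
It exists and is unique because the right-hand side is positive, continuous and decreasing in $c\geq0$. Let $0<c\leq c_{\max}$, and let $T_2=f$ be given by Proposition \ref{prop.existence}. Since $q<p$, we have $p=c+q<c_{\max}+\sqrt\Lambda$, and \eqref{slope} yields $-f'(0)>Lc_{\max}\geq Lc$. Hence \eqref{stefan} defines a number $A>0$. The corresponding function \eqref{liquid} is bounded and exceeds $T_M$ for $y<0$. This proves (ii).
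\end{proof}

\begin{remark}
Boundedness and the condition $T_2\leq T_M$ belong to the setting of \cite{DV2}, and neither can be dropped from (i). Indeed, for every $c<0$, Proposition \ref{prop.existence} and \eqref{stefan} give a solution with $A>0$, in which $T_1$ is unbounded. For $-c$ large, the map
\[
f\mapsto T_M+L(1-e^{cy})+\int_0^ye^{c(y-\xi)}\big[(Q*f^4)(\xi)-(Q*f^4)(0)\big]d\xi
\]
is a contraction of the set of continuous functions with $T_M/2\leq f\leq2T_M+L$, since the last term and its Lipschitz constant in the supremum norm are $O(1/|c|)$. The fixed point solves \eqref{solid} with $f'(0)=-Lc$. Together with $T_1\equiv T_M$, it is a bounded solution of \eqref{wave} with a superheated solid.
\end{remark}

\section{Limit as $y\to\infty$ and uniqueness of the traveling waves}\label{sec.limit}
In this section $c>0$. By \eqref{kernels}, the equation in the solid is the conservation law $(f'-cf)'=(Q*f^4)'$. We integrate it first over an interval, and then over the set where one solution exceeds another.

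\subsection{Existence of a positive limit}
\begin{prop}\label{prop.limit}
Let $f\geq0$ be a bounded solution of \eqref{solid}. Then there is $\ell>0$ such that $f(y)\to\ell$ and $f'(y)\to0$ as $y\to\infty$.
\end{prop}

\begin{proof}
Since $c\neq0$, we may write the constant of integration as $-c\ell$ with $\ell\in\R$, and obtain
\begin{equation}\label{first}
f'-Q*f^4=c(f-\ell).
\end{equation}
In particular $f'$ is bounded.

We first show that $\ell>0$. The function $W=f+G*f^4$ is bounded, and $W'=c(f-\ell)$ by \eqref{kernels}. If $\ell\leq0$, then $W'\geq cf\geq0$. Hence $f$ is integrable on $(0,\infty)$, and then so are $f^4$ and $W$. This contradicts $W\geq W(0)\geq T_M$.

Now let $U=f^4-\ell^4$ on $[0,\infty)$ and $U=-\ell^4$ on $(-\infty,0)$. Then $Q*f^4=Q*U$, because $\int_\R Q=0$. We multiply \eqref{first} by $U$ and integrate over $(0,R)$:
\[
c\int_0^R(f-\ell)(f^4-\ell^4)\,dy=\Big[\frac{f^5}{5}-\ell^4f\Big]_0^R-\int_0^R\int_\R U(y)Q(y-\eta)U(\eta)\,d\eta\,dy .
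\]
As $Q$ is odd, the square $0<y,\eta<R$ contributes nothing to the double integral. The remaining part is at most
\[
\|U\|_\infty^2\int_0^R\big(G(y)+G(R-y)\big)\,dy\leq\|U\|_\infty^2\|G\|_{L^1(\R)}
\]
in absolute value. The left-hand side is therefore bounded independently of $R$. Since $(f-\ell)(f^4-\ell^4)\geq\ell^3(f-\ell)^2$, we obtain $f-\ell\in L^2(0,\infty)$. A square integrable function with bounded derivative tends to zero, so $f\to\ell$. Then $Q*f^4\to0$, and \eqref{first} gives $f'\to0$.
\end{proof}

\subsection{Uniqueness for arbitrary melting temperatures}
\begin{prop}\label{prop.unique}
Problem \eqref{solid} has at most one bounded non-negative solution.
\end{prop}

\begin{proof}
Let $f$ and $g$ be two such solutions. Put $w=f-g$, $D=\{w>0\}$ and $V=(f^4-g^4)^+$. Then
\begin{equation}\label{kato}
(Q*V)'=V-E*V\leq\one_D\,(w'-cw)'\qquad\text{on }(0,\infty).
\end{equation}
Indeed, outside $D$ we have $V=0$ and $E*V\geq0$. In $D$ we have $V=f^4-g^4$, while $E*V\geq E*(f^4-g^4)$, so \eqref{kato} follows from the equations for $f$ and $g$.

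We integrate \eqref{kato} over $(0,R)$. The open set $D\cap(0,R)$ is a countable union of disjoint intervals $(a,b)$, each of which contributes $[w'-cw]_a^b$ to the right-hand side. Since $w(0)=0$, we always have $w(a)=0$ and $w'(a)\geq0$. If $b<R$, then $w(b)=0$ and $w'(b)\leq0$, so the contribution is non-positive. An interval with $b=R$ contributes at most $|w'(R)|$, because $cw(R)\geq0$. As $(Q*V)(0)=-\int_0^\infty HV$, we find
\[
(Q*V)(R)+\int_0^\infty H(\eta)V(\eta)\,d\eta\leq|w'(R)| .
\]
By Proposition \ref{prop.limit}, $V$ has a limit at infinity and $w'\to0$. Letting $R\to\infty$ gives $\int_0^\infty HV\leq0$. Hence $V\equiv0$, that is, $f\leq g$. By symmetry $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} (iii) and (iv)]
For $c>0$, formula \eqref{liquid} gives $T_1(-\infty)=T_M+\kappa A/c$, and Proposition \ref{prop.limit} gives $T_2(+\infty)>0$. By Proposition \ref{prop.unique} the profile $T_2$ is determined by $c$, and it determines $T_1$ through \eqref{liquid} and \eqref{stefan}.
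\end{proof}

This completes the proof of Theorem \ref{thm.main}.

\section{The range of speeds and the values of $T_1(-\infty)$}\label{sec.speeds}
For $c>0$ let $f_c$ be the unique bounded non-negative solution of \eqref{solid}, and put $m(c)=-f_c'(0)>0$. We show that $f_c$ is monotone in $y$, and deduce that $m$ is monotone in $c$. We need one further property of the kernel. By H\"older's inequality the function $H(y)=\frac12\int_1^\infty e^{-\alpha yr}r^{-2}dr$ is log-convex on $(0,\infty)$, so that $E/H=-(\log H)'$ is non-increasing there.

\begin{prop}\label{prop.monotone}
For every $c>0$ we have $f_c'\leq0$.
\end{prop}

\begin{proof}
Write $f=f_c$, $v=f'$ and $u=4f^3v$. These functions are bounded and continuous on $[0,\infty)$. Differentiating $Q*f^4$ under the integral sign, we can write the equation as $v'-cv=T_M^4H+Q*u$. Hence
\begin{equation}\label{derived}
\Big(\frac{v'-cv}{H}\Big)'=\Big(\frac{Q*u}{H}\Big)'\qquad\text{on }(0,\infty).
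\end{equation}
For every bounded continuous $\varphi$ on $[0,\infty)$, identity \eqref{kernels} gives
\[
H(y)\Big(\frac{Q*\varphi}{H}\Big)'(y)=\varphi(y)-\int_0^\infty N(y,\eta)\varphi(\eta)\,d\eta,
\qquad N(y,\eta)=E(y-\eta)-\frac{E(y)}{H(y)}\,Q(y-\eta).
\]
The kernel $N$ is non-negative. For $\eta>y$ this holds because $Q(y-\eta)<0$, and for $0<\eta<y$ because $E/H$ is non-increasing. Put $D=\{v>0\}=\{u>0\}$ and $V=u^+$. The argument for \eqref{kato}, with $N$ in place of $E$, and \eqref{derived} now give
\[
\Big(\frac{Q*V}{H}\Big)'\leq\one_D\Big(\frac{v'-cv}{H}\Big)'.
\]
We integrate over $(0,R)$ as in the proof of Proposition \ref{prop.unique}. Since $v(0)<0$, every endpoint of a component of $D\cap(0,R)$ gives a non-positive term, except possibly $R$ itself when $R\in D$. Using $(Q*V)(0)\leq0$ and multiplying by $H(R)$, we obtain
\[
(Q*V)(R)\leq\one_D(R)\big(v'(R)-cv(R)\big)\leq\one_D(R)\,v'(R)\qquad\text{for all }R>0 .
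\]
Thus the locally Lipschitz function $Z=v^++G*V$ satisfies $Z'=\one_Dv'-Q*V\geq0$ almost everywhere. It is non-negative, and it tends to zero at infinity by Proposition \ref{prop.limit}. Therefore $Z\equiv0$ and $v\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Let $0<c_1<c_2$, and put $f=f_{c_1}$, $g=f_{c_2}$ and $w=f-g$. By Proposition \ref{prop.monotone},
\[
(w'-c_2w)'=(f^4-g^4)-E*(f^4-g^4)+(c_1-c_2)f'\geq(f^4-g^4)-E*(f^4-g^4).
\]
So \eqref{kato} holds with $c=c_2$, and the proof of Proposition \ref{prop.unique} gives $f\leq g$. Since $f(0)=g(0)$, it follows that $m(c_1)\geq m(c_2)$.

The function $m$ is also continuous. Let $c_n\to c>0$. By Helly's selection theorem, every subsequence of the monotone functions $f_{c_n}$ has a further subsequence that converges pointwise. By dominated convergence the limit is a fixed point of the map $\Phi$ for the speed $c$, so it equals $f_c$. Hence $f_{c_n}\to f_c$ pointwise, and $m(c_n)\to m(c)$ follows from
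\[
m(c)=qT_M-\int_0^\infty e^{-p\eta}h[f_c](\eta)\,d\eta .
\]

As $m$ is positive, continuous and non-increasing, $c\mapsto m(c)/c$ is a decreasing bijection of $(0,\infty)$ onto itself. Define $c_*$ by $m(c_*)=Lc_*$. By \eqref{liquid} and \eqref{stefan}, the only possible profile in the liquid is
\[
T_1(y)=T_M+\frac{\kappa}{K}\Big(\frac{m(c)}{c}-L\Big)\left(1-e^{cy/\kappa}\right).
\]
For $y<0$ it lies above $T_M$ if $c<c_*$, equals $T_M$ if $c=c_*$, and lies below $T_M$ if $c>c_*$. Its limit $T_M+\frac\kappa K\big(\frac{m(c)}{c}-L\big)$ at $-\infty$ decreases from $+\infty$ to $T_M$ as $c$ runs through $(0,c_*]$.
\end{proof}

\begin{remark}
The number $c_*$ is the supremum that defines $c_{\max}$ in \cite[Corollary 2.1]{DV2}. At this speed the temperature of the liquid is constant, as is also observed in \cite[Section 4]{DV2}. The admissible constants in Theorem \ref{thm.main} (ii), where the inequality $T_1>T_M$ is strict, are exactly the numbers $c_{\max}\in(0,c_*)$.
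\end{remark}

\end{document}
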